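\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, dsfont}

\newcommand\I{\mathcal{I}}
\newcommand\G{\mathcal{G}}
\newcommand\charfun{\mathds{1}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Completing intriguing sets of partial quadrangles to hemisystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The points not collinear with a given point of a generalised quadrangle of
  order $(s,s^2)$ form a \textit{partial quadrangle}. Bamberg, De Clerck and
  Durante showed that, for $s$ odd, every \textit{negative intriguing set} of
  size $s^2(s^2\pm1)/2$ in this geometry can be completed to a
  \textit{hemisystem} of the generalised quadrangle. We give a short counting
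  proof, which rests on the quadrangle axiom and on the fact that an odd square
  is at least $1$. We also prove the converse by counting, and recover their
  characterisations of the intriguing sets inherited from the generalised
  quadrangle.
\end{abstract}


\section{Introduction}

A set $\I$ of points of a geometry is called \textit{intriguing} if the number
of neighbours that a point has in $\I$ depends only on whether the point belongs
to $\I$. The term is due to Bamberg, Law and Penttila \cite{BLP}, who showed
that in a generalised quadrangle these sets are the tight sets and the
$m$-ovoids. An $m$-ovoid containing half of the points of every line is a
\textit{hemisystem}. Segre \cite{Segre} proved that $\mathsf{Q}^-(5,q)$, $q$
odd, has no other nontrivial $m$-ovoids, and Cameron, Goethals and Seidel
\cite{CGS} extended this to generalised quadrangles of order $(s,s^2)$. Later
proofs of this fact use weighted intriguing sets \cite{BDS} or a vanishing Krein
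parameter \cite{BL}.

Deleting the perp of a point $P$ from a generalised quadrangle $\G$ of order
$(s,s^2)$ leaves a partial quadrangle in the sense of Cameron \cite{Cameron}.
Bamberg, De Clerck and Durante \cite[Section 5]{BDD} compared the intriguing
sets of the two geometries. Their analysis culminates in a completion theorem:
for $s$ odd, a negative intriguing set of $\G\setminus P^\perp$ of size
$s^2(s^2\pm1)/2$ becomes a hemisystem of $\G$ when suitable points of $P^\perp$
are added to it. The results on $m$-ovoids quoted above do not give this, since
they start from a set which is already defined on all of $\G$.

The only proof of the completion theorem that we know of is the original one. It
splits the adjacency matrix of $\G$ into blocks, finds an explicit inverse for a
shift of the block on $P^\perp$, and evaluates products of the blocks with the
help of the Bose--Shrikhande theorem on triads. It then solves for an
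eigenvector and factorises a quadratic expression in its entries. We work
instead with the lines. Give the points of the partial quadrangle signs $\pm1$
according to membership of $\I$. The sum of the signs on a line is odd, and one
count shows that its square has average $1$. So every line is exactly one point
short of being balanced. A second count shows that the lines through a deleted
point all need the same sign there, and this defines the hemisystem.

Section \ref{basics} fixes the notation, and Section \ref{completion} contains
the whole proof of the completion theorem (Theorem \ref{main}). In Section
\ref{restriction}, which is not needed for that proof, we pass in the opposite
direction, from $\G$ to the partial quadrangle. There we obtain the converse of
Theorem \ref{main} and the two characterisation theorems which accompany it in
\cite{BDD}.


\section{Quadrangles and intriguing sets, the basics}\label{basics}

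Throughout, $\G$ is a generalised quadrangle of order $(s,s^2)$ with $s>1$. Thus
every line has $s+1$ points, every point is on $s^2+1$ lines, two points are on
at most one line, and a point off a line is collinear with exactly one point of
that line. We regard lines as sets of points. We write $X^\perp$ for the set of
points collinear with $X$, including $X$, and $X^\sim=X^\perp\setminus\{X\}$. For
a real function $f$ on the points and a set of points $S$, we put
$f(S)=\sum_{X\in S}f(X)$, and $f(\G)$ denotes the sum over all points. The
characteristic function of $S$ is $\charfun_S$. We will use the quadrangle axiom
in the following form.

\begin{lemma}\label{axiom}
  For every real function $f$ on the points of $\G$ and every line $\ell$,
  $$\sum_{X\in\ell}f(X^\perp)=f(\G)+sf(\ell).$$
\end{lemma}

\begin{proof}
  The left-hand side counts each point off $\ell$ once, and each point on $\ell$
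  exactly $s+1$ times.
\end{proof}

Fix a point $P$, and let $\Omega$ be the set of the $s^4$ points outside
$P^\perp$. Call a line \textit{affine} if it does not contain $P$. An affine
line has $s$ points in $\Omega$ and one point in $P^\sim$, its \textit{point at
  infinity}. All lines on a point of $\Omega$ are affine, so there are
$s^3(s^2+1)$ affine lines.

The set $\Omega$ and the affine lines form the partial quadrangle $\G\setminus
P^\perp$. Its point graph is strongly regular, with valency $(s-1)(s^2+1)$ and
further eigenvalues $s-1$ and $-s^2+s-1$ (see \cite{Cameron}). A nonempty proper
subset $\I$ of $\Omega$ is \textit{intriguing} if there are constants $h_1$ and
$h_2$ such that
$$|X^\sim\cap\I|=h_2+(h_1-h_2)\charfun_\I(X)\qquad\text{for all }X\in\Omega.$$
As for any equitable partition into two parts, $h_1-h_2$ is then one of the two
further eigenvalues. The set is \textit{positive} if $h_1-h_2=s-1$, and
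\textit{negative} if $h_1-h_2=-s^2+s-1$.


\section{Hemisystems obtained from negative intriguing sets}\label{completion}

The following is the last theorem of \cite[Section 5]{BDD}.

\begin{theorem}[Negative Intriguing of size $s^2(s^2\pm1)/2$ $\longrightarrow$ Hemisystem]\label{main}
  Let $\G$ be a generalised quadrangle of order $(s,s^2)$ with $s$ odd, and let
  $P$ be any of its points. If $\I$ is a negative intriguing set of $\G\setminus
  P^\perp$ of size $s^2(s^2-1)/2$ or $s^2(s^2+1)/2$, then $\I\cup\I^*$ is a
  hemisystem of $\G$ for some $\I^*\subseteq P^\perp$.
\end{theorem}

\begin{proof}
  Let $f$ be $1$ on $\I$, $-1$ on $\Omega\setminus\I$, and $0$ on $P^\perp$. The
  assumption on $|\I|$ says that $f(\G)=\varepsilon s^2$ with
  $\varepsilon=\pm1$. We must replace the zeros of $f$ by signs so that every
  line has sum $0$.

  Let $X\in\Omega$. As $\I$ is negative intriguing,
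  $$\sum_{\ell\ni X}|\ell\cap\I|=|X^\sim\cap\I|+(s^2+1)\charfun_\I(X)
  =h_2+s\charfun_\I(X).$$
  Since $f(\ell)=2|\ell\cap\I|-s$ for an affine line $\ell$, this gives
  $\sum_{\ell\ni X}f(\ell)=sf(X)+c$ for a constant $c$. Summing over
  $X\in\Omega$, we find $s(s^2+1)f(\G)=sf(\G)+s^4c$, so $c=s\varepsilon$. Thus
  \begin{equation}\label{star}
    \sum_{\ell\ni X}f(\ell)=sf(X)+s\varepsilon\qquad\text{for all }X\in\Omega.
  \end{equation}

  \medskip\noindent\textbf{Every affine line has sum $\pm1$.}
  Multiply \eqref{star} by $f(X)$ and sum over $X\in\Omega$:
  \begin{equation}\label{squares}
    \sum_{\ell\text{ affine}}f(\ell)^2=s^5+s^3\varepsilon^2.
  \end{equation}
  The right-hand side is $s^3(s^2+1)$, which is the number of affine lines. Each
  $f(\ell)$ is a sum of $s$ signs, and so is odd. Hence $f(\ell)=\pm1$ for every
  affine line $\ell$.

  \medskip\noindent\textbf{This sum depends only on the point at infinity.}
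  Let $\ell$ be an affine line with point at infinity $Z$. The left-hand side of
  \eqref{star} equals $f(X^\perp)+s^2f(X)$, so
  $f(X^\perp)=(s-s^2)f(X)+s\varepsilon$ for each of the $s$ points $X\ne Z$ of
  $\ell$. Lemma \ref{axiom} therefore reads
  $$f(Z^\perp)+(s-s^2)f(\ell)+s^2\varepsilon=s^2\varepsilon+sf(\ell),$$
  that is,
  \begin{equation}\label{cone}
    f(\ell)=f(Z^\perp)/s^2.
  \end{equation}

  \medskip\noindent\textbf{The hemisystem.}
  Define
  $$g(X)=f(X)\ \ (X\in\Omega),\qquad g(Z)=-f(Z^\perp)/s^2\ \ (Z\in P^\sim),
  \qquad g(P)=\varepsilon.$$
  Every point of $P^\sim$ lies on an affine line. So by the two steps above, $g$
  takes only the values $\pm1$, and has sum $0$ on every affine line. If $\ell$
  is a line on $P$, then $f(\ell)=f(P^\perp)=0$, and Lemma \ref{axiom} gives
  $$g(\ell)=\varepsilon-\frac{1}{s^2}\sum_{Z\in\ell}f(Z^\perp)
  =\varepsilon-\frac{f(\G)}{s^2}=0.$$
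  Hence the points at which $g=1$ form a hemisystem, and it meets $\Omega$ in
  $\I$.
\end{proof}

\begin{remark}
  The line sums force the values of $g$, so the completion is unique. On
  $P^\perp$, the function $(1+g)/2$ is the vector $v$ which is found in
  \cite{BDD} by matrix inversion. The idea of using a sum of squares to force
  two values is also present there, in the form $v\cdot v=\sum v$. That equation
  yields a $(0,1)$-vector once $v$ is known to be integral, and the integrality
  is explained by \eqref{cone}.
\end{remark}


\section{Intriguing sets obtained from the generalised quadrangle}\label{restriction}

\subsection{Positive intriguing sets}

A set $\mathcal{T}$ of points of $\G$ is \textit{$i$-tight} if
$|X^\sim\cap\mathcal{T}|=i+(s-1)\charfun_{\mathcal{T}}(X)$ for every point $X$.
The next result is proved in \cite[Section 5.1]{BDD} by determining the
parameters at infinity, counting pairs, and solving an extremal problem by
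induction. One application of Lemma \ref{axiom} is enough. By a
\textit{punctured line} we mean a line on $P$ with $P$ removed.

\begin{theorem}[Intriguing part of a tight set $\longleftrightarrow$ Lines on $P$]\label{positive}
  Let $\mathcal{T}$ be an $i$-tight set of $\G$ such that
  $\I=\mathcal{T}\cap\Omega$ is a nonempty proper subset of $\Omega$. Then $\I$
  is intriguing in $\G\setminus P^\perp$ if and only if $S=\mathcal{T}\cap
  P^\sim$ is a (possibly empty) union of punctured lines. In this case $\I$ is
  positive.
\end{theorem}

\begin{proof}
  For $X\in\Omega$ we have
  $$|X^\sim\cap\I|=i+(s-1)\charfun_\I(X)-|X^\perp\cap S|.$$
  If $S$ is a union of $y$ punctured lines, then $|X^\perp\cap S|=y$, and so
  $\I$ is positive intriguing.

  Conversely, let $\I$ be intriguing. Then $|X^\perp\cap S|=a+d\charfun_\I(X)$
  on $\Omega$, where $a$ is a constant and $d$ is $0$ or $s^2$ according as $\I$
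  is positive or negative. For $Z\in P^\sim$ put
  $\delta(Z)=s\charfun_S(Z)-|PZ\cap S|$, where $PZ$ is the line joining $P$ and
  $Z$, and note that $Z^\perp\cap S=PZ\cap S$. Lemma \ref{axiom}, applied to
  $\charfun_S$ and an affine line $\ell$ on $Z$, gives
  $$\delta(Z)=sa-|S|+d\,|\ell\cap\I|.$$
  So the values of $\delta$ are all congruent modulo $s^2$. As $|\delta(Z)|\le
  s-1$ and $2s-2<s^2$, they are all equal. But $\delta$ has sum $0$ on each
  punctured line, and hence $\delta=0$. Thus every punctured line meets $S$ in
  $0$ or $s$ points.
\end{proof}

\subsection{Negative intriguing sets}

An \textit{$m$-ovoid} is a set of points meeting every line in $m$ points. It is
shown in \cite[Section 5.2]{BDD} that an $m$-ovoid which meets $\Omega$ in an
intriguing set is a hemisystem. By \cite{CGS} the extra hypothesis is not
needed. We include a counting proof because it also gives the converse of
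Theorem \ref{main}. Its ideas are known. Identity \eqref{trace} below is the
weighted tight set relation behind the proof in \cite{BDS} (see \cite[Section
3]{BLL} for near polygons), and squaring a two-valued function is the method of
\cite{BL}. We use the theorem of Bose and Shrikhande \cite{BS} (see also
\cite[1.2.4]{PT}): in a generalised quadrangle of order $(s,s^2)$ with $s>1$,
any three pairwise non-collinear points have exactly $s+1$ common neighbours.

\begin{theorem}[$m$-ovoid $\longrightarrow$ Hemisystem and Negative Intriguing]\label{negative}
  Let $\mathcal{O}$ be an $m$-ovoid of $\G$ with $0<m<s+1$, and let $P$ be any
  point. Then $m=(s+1)/2$, and $\I=\mathcal{O}\cap\Omega$ is a negative
  intriguing set of $\G\setminus P^\perp$. Its size is $s^2(s^2+1)/2$ if
  $P\in\mathcal{O}$, and $s^2(s^2-1)/2$ otherwise.
\end{theorem}

\begin{proof}
  The function $g=(s+1)\charfun_{\mathcal{O}}-m$ is nowhere zero and has sum $0$
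  on every line. Hence $g(\G)=0$, $g(Y^\perp)=-s^2g(Y)$ for every point $Y$, and
  $g(\Omega)=s^2g(P)$.

  For $X\in\Omega$ let $T_X=X^\perp\cap P^\perp$. The number $|Y^\perp\cap T_X|$
  is $s^2+1$ for $Y\in\{X,P\}$, it is $1$ for the other points $Y$ of
  $X^\perp\cup P^\perp$, and it is $s+1$ elsewhere by the Bose--Shrikhande
  theorem. Therefore
  \begin{align*}
    -s^2g(T_X)=\sum_{Z\in T_X}g(Z^\perp)
    &=(s+1)g(\G)-s\,g(X^\perp\cup P^\perp)+s^2\bigl(g(X)+g(P)\bigr)\\
    &=s\,g(T_X)+(s^3+s^2)\bigl(g(X)+g(P)\bigr),
  \end{align*}
  and so
  \begin{equation}\label{trace}
    g(T_X)=-s\bigl(g(X)+g(P)\bigr).
  \end{equation}

  Multiply \eqref{trace} by $g(X)$ and sum over $X\in\Omega$. Since
  $g(Z^\perp\cap\Omega)=-s^2g(Z)$ for $Z\in P^\sim$, we find that the function
  $u=g^2$ satisfies
  $$u(\Omega)-s\,u(P^\sim)+s^2u(P)=0.$$
  The left-hand side is linear in $u$, vanishes for constant $u$, and equals
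  $s(s+1)^2g(P)\ne0$ for $u=g$. As $g^2=(s+1-2m)g+m(s+1-m)$, we conclude that
  $m=(s+1)/2$. Now $g$ takes the values $\pm m$, and $g(\Omega)=s^2g(P)$ gives
  the size of $\I$.

  Finally, for $X\in\Omega$, equation \eqref{trace} yields
  $$g(X^\sim\cap\Omega)=g(X^\sim)-g(T_X)=(-s^2+s-1)g(X)+sg(P).$$
  Since $|X^\sim\cap\Omega|$ is constant, so is
  $|X^\sim\cap\I|-(-s^2+s-1)\charfun_\I(X)$. Thus $\I$ is negative intriguing.
\end{proof}


\section{Concluding remarks}

The proof of Theorem \ref{main} also shows where the two sizes come from.
Equations \eqref{star} and \eqref{squares} hold for a negative intriguing set of
any size, if $\varepsilon$ is defined by $|\I|=s^2(s^2+\varepsilon)/2$. For odd
$s$, equation \eqref{squares} then forces $|\varepsilon|\ge1$. So the size of a
negative intriguing set differs from $|\Omega|/2$ by at least $s^2/2$, and by
Theorems \ref{main} and \ref{negative}, equality holds precisely for the sets
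which come from hemisystems.


\end{document}
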